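\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}^{\mathrm{KSBA}}_{\mathrm{ell},2}(\epsilon_1,\epsilon_2)}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
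\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Elliptic surfaces with a bisection]{Moduli of elliptic surfaces with a bisection via pencils of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Inchiostro and Zhao on the boundary of the KSBA moduli stack of elliptic surfaces with a bisection. The stable limit is written down by two quadratic equations over a weighted stable curve, without quasimaps or a threefold minimal model program. Its fibers and singularities are read off from these equations, for an explicit range of coefficients. The original lists turn out to need correction: some entries never occur, and some have to be added. We realize the added ones by examples.
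\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic surface with a section has a Weierstrass equation, and the stable degenerations of such surfaces are well understood \cite{LN02,Inc20,AB23,ABE22}. For elliptic K3 surfaces, Odaka \cite[\S3]{Oda20} carried out stable reduction by working with that equation alone.

For surfaces that have only a bisection, the stable degenerations were described by Inchiostro and Zhao \cite[Theorem 1.1]{IZ25}. Their proof rests on the theory of fibered log Calabi--Yau pairs of \cite{ISZ25}. We show that equations suffice here too, once the Weierstrass cubic is replaced by two quadrics in $\bP^3$.

\subsection*{Elliptic surfaces with a bisection}
The surfaces in question are the following.
\begin{enumerate}
\item[(a)] $X$ is a projective surface with a fibration $f\colon X\to C$ over a smooth curve. The fibers are integral, at worst nodal, and of arithmetic genus one. The general one is smooth, and $F=f^*P$ is the sum of the singular ones.
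\item[(b)] $\tau$ is an involution of $X$ over $C$, and its fixed locus is a horizontal divisor $R$.
\item[(c)] $(X,\epsilon_1R+\epsilon_2F)$ is KSBA-stable when $0<\epsilon_1\ll\epsilon_2\ll1$.
\end{enumerate}
Fix the genus $g$ of $C$, the degree $d$ of the map $j\colon C\to\bP^1$, and rational numbers
\begin{equation}\label{eq:eps}
0<3\epsilon_1\le\epsilon_2\le\frac1{12(d+1)^2}.
\end{equation}
Write $\Mbar$ for the closure of the locus of these pairs in the KSBA moduli stack.

\begin{theorem}\label{thm:main}
Every pair $(X,\epsilon_1R+\epsilon_2F)$ in $\Mbar$ has the following properties.
\begin{enumerate}
\item $X$ maps onto a nodal curve $C$, and all fibers have pure dimension one.
\item Its singularities over the smooth locus of $C$ are as in Theorems \ref{thm:normal} and \ref{thm:nonnormal}.
\item The fibers of $X\to C$ are as in Theorems \ref{thm:normal}, \ref{thm:nonnormal} and \ref{thm:nodes}.
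\end{enumerate}
\end{theorem}

\subsection*{Corrections to the lists}
Theorem \ref{thm:main} is \cite[Theorem 1.1]{IZ25} with explicit coefficients and corrected lists. As printed, \cite[Theorems 3.3--3.5]{IZ25} omit:
\begin{itemize}
\item an $A_n$-point of a normal component, $n\ge3$, at a tacnode of a fiber (for $n=3$ the equation is listed, but with the label $A_2$);
\item part of rows (ii) and (iii) of Table \ref{tab:nonnormal};
\item the fibers in Theorem \ref{thm:nodes}(5).
\end{itemize}
A few of these do appear in intermediate propositions of \cite[\S3]{IZ25}. In Section \ref{sec:examples} we show that they all occur, so they cannot be left out.

All our other entries are in \cite{IZ25}. We also exclude several entries listed there: the singularities $E_{6k+1}$ and $J_{k,0}$ for $k\ge2$; the singularity $E_7$ on a non-normal component; and, over the nodes, the multiplicities $8$, $(2,4)$ and $(4,4)$.

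\subsection*{The method and earlier work}
The proof in \cite{ISZ25,IZ25} begins with a limit of $X/\tau$ in the space of stable quasimaps of \cite{DLI24}. It lifts a minimal model program from the base to the threefold, and controls the outcome through an auxiliary ruled model. It then classifies the resulting pairs and reconstructs their double covers. The later stable reduction theorem of \cite{IZ26}, valid in all dimensions, uses twisted stable maps and the minimal model program.

We instead find the final base curve first, and build a single threefold over it. The divisor $R$ embeds the fibers in $\bP^3$ as curves
\[
Q(x_0,x_1,x_2)=0,\qquad w^2=Q'(x_0,x_1,x_2).
\]
Such equations are easy to obtain away from finitely many points of the base, and Hartogs' theorem extends them across those points. On our base, at most eleven points of a general fiber of $j$ collide at a marked point. This one inequality yields both the list of singularities and the log canonicity of the limit.

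Several ingredients are borrowed. That the base should be the log canonical model for the canonical bundle formula is the guiding idea of \cite{ISZ25}; we realize it as a weighted stable curve \cite{Has03}. Models are recovered from section algebras over a big open set in \cite[\S3.1]{IZ25}. The cyclic covers at the nodes come from \cite{AV02}, and case (I) of Proposition \ref{prop:local} is an instance of the extension theorem of \cite{dJO97}. The invariant theory is classical \cite{Fis08}. Lemma \ref{lem:simple} is a version of familiar minimality criteria for binary quartics; compare \cite{CFS10,Sad10}.

\subsection*{Outline of the paper}
Section \ref{sec:construction} constructs the threefold. Section \ref{sec:boundary} describes its special fiber and proves that it is stable. Section \ref{sec:examples} contains the examples, which the proof does not use. Our conventions are as follows.
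\begin{itemize}
\item The ground field $k$ is algebraically closed of characteristic zero.
\item $A$ is the local ring of a smooth curve at a closed point, with uniformizer $t$. The subscripts $\eta$ and $0$ denote generic and special fibers over $\Spec A$. Finite base changes of $A$ are made freely.
\item We use the names of \cite{IZ25}. Two smooth rational curves form a \emph{dumbbell} if they meet in one node, a \emph{banana} if they meet in two nodes, and a \emph{pinched banana} if they meet in one tacnode. An \emph{$n$-cycle} is a nodal cycle of $n$ such curves. A \emph{four-leaf clover} consists of four general lines through a point of $\bP^3$.
\end{itemize}

\section{Degenerations as intersections of two quadrics}\label{sec:construction}

Every point of $\Mbar$ is the stable limit of a surface $X_\eta\to C_\eta$ that satisfies (a)--(c) over the generic point of some $\Spec A$. We fix such a surface and construct a candidate for its limit.

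\subsection{Binary quartics and pencils of conics}
A binary quartic $q=\sum_{i=0}^4a_ix^i$ has the invariants
\[
I=12a_0a_4-3a_1a_3+a_2^2,\qquad
J=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3 .
\]
They do not both vanish if $q$ has at least three distinct roots. One has $27\disc q=4I^3-J^2$, and the $j$-invariant of $w^2=q$ is $j(q)=256I^3/\disc q$.

\begin{defn}
Let $Q,Q'$ be quadratic forms in $x_0,x_1,x_2$. Equip $E=\{Q=0,\ w^2=Q'\}\subset\bP^3$ with the involution $w\mapsto-w$ and the divisor $R=\{w=0\}$. We call $E$ \emph{transverse} if the two conics meet in exactly four points. We call it \emph{tangential} if $Q$ is smooth and they meet in exactly three.
\end{defn}

A transverse $(E,R)$ is a stable curve with four unordered marked points. It is smooth if $Q$ is smooth, and a banana otherwise. The fibers of $X_\eta/\tau\to C_\eta$ are integral of arithmetic genus zero, so they are smooth conics. Hence the fibers of $X_\eta\to C_\eta$ are transverse away from $P$ and tangential over $P$.

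Let $E$ be transverse or tangential, and let $W_1-\alpha_1w^2$, $W_2-\alpha_2w^2$ be any basis of the quadrics through $E$. Put
\begin{equation}\label{eq:phi}
\phi(\lambda,\mu)=\det(\lambda W_1+\mu W_2),\qquad
\delta=\phi(\alpha_2,-\alpha_1),\qquad
\Phi=(\alpha_1\lambda+\alpha_2\mu)\,\phi .
\end{equation}
Up to a nonzero scalar, $\delta$ is $\det Q$. The quartic $-\Phi$ is the determinant of the pencil of quadrics, and $\disc\Phi=\delta^2\disc\phi$. Recall that two conics meet in exactly four points if and only if their cubic $\phi$ has nonzero discriminant.

\begin{lemma}\label{lem:Phi}
The quartic $\Phi$ has at least three distinct roots, and $j(\Phi)=j(E)$.
\end{lemma}

\begin{proof}
The roots of $\Phi$ correspond to $Q$ and to the singular conics of the pencil. There are three singular conics in the transverse case. In the tangential case there are two, both different from $Q$. If $E$ is singular, both $j$-invariants are $\infty$. If $E$ is smooth, fix a base point of the pencil, and send each conic to the residual intersection of $Q$ with its tangent line at that point. This identifies the pencil with $Q$, and the roots of $\Phi$ with the branch points of $E\to Q$.
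\end{proof}

Now let $f\colon X_U\to U$ be a flat projective family of transverse or tangential curves, with its involution and its divisor $R$. By cohomology and base change, $\cV=f_*\cO(R)$ is a vector bundle with eigenbundles $\cO w$ and $\cV'$ of ranks $1$ and $3$. The family is cut out in $\bP(\cV)$ by a rank $2$ bundle of quadrics $\cW\subset\Sym^2\cV'\oplus\cO w^2$. Put $\cL=\det\cV\otimes\det\cW^\vee$. By adjunction, and because $\Phi$ is a section of $\Sym^4\cW^\vee\otimes(\det\cV)^2$,
\begin{equation}\label{eq:hodge}
\omega_{X_U/U}=f^*\cL,\qquad I(\Phi)\in H^0(\cL^4),\qquad J(\Phi)\in H^0(\cL^6),\qquad \cL^{12}\simeq j^*\cO(1).
\end{equation}
The last isomorphism follows from Lemma \ref{lem:Phi}.

\subsection{The base curve}
\begin{lemma}\label{lem:base}
After a base change, there are a projective family of nodal curves $\cC\to\Spec A$ extending $C_\eta$ and a value $j_0\in k$ with the following properties. Here $\cP$ and $\cH$ are the closures of the divisors $P$ and $j^*(j_0)$ of $C_\eta$.
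\begin{enumerate}
\item[(B1)] $\cP$ and $\cH$ avoid the nodes of $C_0$, and $j-j_0$ vanishes along no component of $C_0$.
\item[(B2)] $(\cH\cdot C_0)_p\le11$ for all $p\in\cP\cap C_0$.
\item[(B3)] $D=K_{\cC}+\frac1{12}\cH+\epsilon_2\cP$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $D$ has positive degree on $C_\eta$. Indeed, $K_{X_\eta}$ is nef by (c), so $2g-2+d/12\ge0$ by \eqref{eq:hodge}. The degree could therefore vanish only for $P=0$, $d=0$ and $g=1$. In that case $K_{X_\eta}\equiv0$ and $R$ is \'etale over $C_\eta$, so $R^2=0$, contrary to (c).

By stable reduction for maps \cite{FP97}, there is a nodal model on which $j$ is a morphism and $\cP$ consists of disjoint sections in the smooth locus. For general $j_0$, the same is true of $\cH+\cP$ after a base change. Give the sections of $\cH$ weight $\frac1{12}$ and those of $\cP$ weight $\epsilon_2$.

Now pass to the weighted stable model \cite{Has03}; that is, contract one by one the components of $C_0$ on which $D$ has degree $\le0$. Each is an unmarked rational bridge, which becomes a node, or a rational tail of weight $\le1$, which becomes a smooth point. In the end (B1) and (B3) hold, and every point has weight $\le1$. This gives (B2).
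\end{proof}

These properties survive further base change. We fix any model that has them.

\subsection{The family of curves}
\begin{lemma}\label{lem:U}
After a base change, $X_\eta\to C_\eta$ extends, with $\tau$ and $R$, to a flat projective family $f\colon X_U\to U$. Here $U\subset\cC$ is the complement of finitely many closed points of $C_0$, and the fibers over $U\cap C_0$ are transverse.
\end{lemma}

\begin{proof}
Let $O$ be the strict henselization of $\cC$ at a generic point of $C_0$. Every finite extension of its fraction field $\Lambda$ is generated by a root of $t$. So after a base change the four points of $R$ are defined over $\Lambda$. They lie on the smooth conic $X_\Lambda/\tau$, so we may take them to be $(1:\pm1:\pm1)$.

The quadratic forms over $O$ vanishing at these points form a free module of rank two. Choose a basis $Q,Q'$ such that $Q$ defines $X_\Lambda/\tau$. Then $X_\Lambda=\{Q=0,\ w^2=cQ'\}$ for some $c\in\Lambda^*$, and after adjoining $\sqrt t$ we may take $c=1$. These equations define a family of transverse curves over $O$. Stable models of pointed curves are unique and canonically polarized, so this family descends to the local ring of $\cC$. Spread it out and glue it to $X_\eta$, for each component of $C_0$.
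\end{proof}

Let $p\in C_0$ be a closed point. If $p$ is a smooth point of $C_0$, put $S=\Spec\widehat\cO_{\cC,p}=\Spec k[[z,t]]$, and let $\ord$ denote the $z$-adic order modulo $t$. If $p$ is a node, write
\[
\Spec\widehat\cO_{\cC,p}=S/\mu_n,\qquad S=\Spec k[[u,v]],\qquad t=uv,
\]
where $\mu_n$ acts with weights $(1,-1)$. In both cases the punctured spectrum $S^\circ$ maps to $U$.

\begin{prop}\label{prop:local}
The pullback of $X_U$ to $S^\circ$ extends to a family $X_S=\{Q=0,\ w^2=Q'\}\subset\bP^3_S$ of one of the following types.
\begin{enumerate}
\item[(I)] $p\notin\cP$, and all fibers are transverse.
\item[(II)] $p\in\cP$, and $X_S$ is a double cover $w^2=q$ of $\bP^1_S$, where $\ord\disc q\le d$ and
\begin{equation}\label{eq:minimal}
\ord I(q)\le3\quad\text{or}\quad\ord J(q)\le5 .
\end{equation}
\item[(III)] $p\in\cP$, and modulo $t$ we have $Q=h(x_1,x_2)$ and $Q'=ax_0^2+2b(x_1,x_2)x_0+c(x_1,x_2)$, where
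\[
\ord(a\det h)\le1,\qquad\ord\Res(h,ac-b^2)\le d .
\]
\end{enumerate}
\end{prop}

\begin{proof}
As $S$ is regular of dimension two, functions on $S^\circ$ extend to $S$ and vector bundles on $S^\circ$ are trivial. Trivializing $\cV'$ and $\cW$, we get equations $W_i=\alpha_iw^2$, $i=1,2$, with coefficients in $\cO(S)$. We use the notation \eqref{eq:phi}. On $S^\circ$, the $\alpha_i$ have no common zero, $\delta$ vanishes only along $t=0$, and $\disc\phi$ vanishes only along $\cP$. The equations can be put in the required shape as soon as one $\alpha_i$ is a unit.

Suppose that $p\notin\cP$. Then $\disc\phi$ has no zero on $S^\circ$, so it is a unit. By Hensel's lemma $\phi=\ell_1\ell_2\ell_3$, where any two $\ell_i$ form a basis of the linear forms. Thus the three factors $\ell_i(\alpha_2,-\alpha_1)$ of $\delta$ are pairwise coprime. Since $t$ has at most two prime factors, one of the three is a unit, and hence so is one $\alpha_i$. All fibers are transverse because $\disc\phi$ is a unit. This is (I).

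Suppose that $p\in\cP$, so $p$ is a smooth point. Let $\Delta$ be the closure of the polar divisor of $j$ on $C_\eta$; then $\Delta\cdot C_0=d$. Consider any quartic $q$ over $S$ with $j(q)=j$ that has at least three distinct roots at each point of $S^\circ$. Then $I(q)$ and $\disc q$ are coprime. So $\disc q$ is an equation of $\Delta$ times a power of $t$, and $256I(q)^3-j_0\disc q$ is an equation of $\cH$. The latter is a linear combination of $I(q)^3$ and $J(q)^2$, so (B2) gives \eqref{eq:minimal}.

If $\delta$ is a unit, then so is one $\alpha_i$, and $\{Q=0\}\simeq\bP^1_S$. The previous paragraph applies to the restriction $q$ of $Q'$ to this conic, and $t\nmid\disc q$. This is (II).

Otherwise $\delta$ is a unit times a positive power of $t$. As $k[[z]]$ is a DVR, we may change the basis of the pencil so that $\alpha_1\equiv0\pmod t$. Then $W_1$ modulo $t$ has rank two over $k((z))$, and its kernel is a direct summand of $k[[z]]^3$. In suitable coordinates we thus have, modulo $t$,
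\[
W_1=h(x_1,x_2),\qquad W_2=ax_0^2+2bx_0+c,\qquad
\phi=a\mu\det\Bigl(\lambda h+\mu\,\frac{ac-b^2}{a}\Bigr).
\]
Hence $\Phi\equiv\mu^2(e\lambda^2+\cdots)$ with $e=\alpha_2a\det h$, so $I(\Phi)\equiv e^2$ and $J(\Phi)\equiv-2e^3$. Applying \eqref{eq:minimal} to $\Phi$ gives $\ord e\le1$.

Suppose that $\alpha_2$ is not a unit. Then $a\det h$ is one, and Hensel's lemma gives $\phi=\ell\psi$ with $\ell\equiv\mu\pmod t$ and $\psi(1,0)$ a unit. The factor $\psi(\alpha_2,-\alpha_1)$ of $\delta$ then has order $2$. This is absurd, since every factor of $\delta$ is a unit or is divisible by $t$. So we may take $Q=W_1-(\alpha_1/\alpha_2)W_2$ and $Q'=W_2/\alpha_2$, which rescales $a,b,c$ by a unit.

Finally, $\disc\phi=\delta^{-2}\disc\Phi$ is an equation of $\Delta$, so it has order $\le d$. For binary quadratic forms $h,h'$, the discriminant of $\det(\lambda h+\mu h')$ is $\Res(h,h')$. The formula for $\phi$ therefore gives $\disc\phi\equiv(a\det h)^2\Res(h,ac-b^2)$. This is (III).
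\end{proof}

\begin{construction}\label{con:X}
Let $\iota\colon U\to\cC$ be the inclusion, and put
\[
f\colon\ \cX=\Proj_{\cC}\bigoplus_{m\ge0}\iota_*f_*\cO_{X_U}(mR)\ \longrightarrow\ \cC .
\]
In each case of Proposition \ref{prop:local}, $Q$ is nonzero at the closed point. So $\cO(S)[x_0,x_1,x_2,w]/(Q,w^2-Q')$ is a free $\cO(S)$-module in each degree. It therefore equals its ring of sections over $S^\circ$, which is $\bigoplus H^0(X_{S^\circ},\cO(mR))$ because the fibers are complete intersections. Now $\iota_*$ commutes with completion, and $\mu_n$ acts freely on $S^\circ$. Hence the algebra defining $\cX$ is finitely generated, and
\[
\cX\times_{\cC}\Spec\widehat\cO_{\cC,p}=
\begin{cases}X_S&\text{at a smooth point,}\\ X_S/\mu_n&\text{at a node.}\end{cases}
\]
The scheme $X_S$ is a flat complete intersection over $S$ and is regular in codimension one. Consequently $\cX$ is normal, $X_0$ is reduced, and all fibers of $f$ have pure dimension one.

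The closure $\cR$ of $R$ is given by $w=0$, so it is $\bQ$-Cartier and $f$-ample. The closure of $F$ is $\cF=f^*\cP$. Since $\cX\setminus X_U$ has codimension at least two, \eqref{eq:hodge} gives
\begin{equation}\label{eq:K}
K_{\cX}+\epsilon_2\cF\sim_{\bQ}f^*D .
\end{equation}
\end{construction}

\section{The boundary of the moduli stack}\label{sec:boundary}

The next four statements make up Theorem \ref{thm:main}. Let $(X,\epsilon_1R+\epsilon_2F)$ be a pair in $\Mbar$.

\begin{theorem}\label{thm:structure}
There is a morphism $X\to C$ onto a nodal curve, with fibers of pure dimension one, and $F$ is a sum of singular fibers over smooth points. Let $G$ be the normalization of a component of $C$, and put $X_G=(X\times_CG)_{\mathrm{red}}$. Then $X_G\to G$ is the coarse space of a flat family over an orbifold curve. Either $X_G$ is normal and its general fiber is a smooth genus one curve, or it is non-normal and its general fiber is a banana.
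\end{theorem}

\begin{theorem}[Smooth points, normal components]\label{thm:normal}
Let $X_G$ be normal, and let $p\in G$ be a smooth point of $C$. Then $X$ has at worst du Val singularities along the fiber $X_p$, and one of the following holds.
\begin{enumerate}
\item $X_p$ is reduced. It is smooth, irreducible with one node or cusp, a banana, or a pinched banana. Its singular points are as in Table \ref{tab:normal}.
\item $X_p$ is a $\bP^1$ of multiplicity $2$. The singularities of $X$ on it have type $A_1$, $A_3$, $A_5$, $A_7$, $D_n$ or $E_7$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
\textbf{Fiber}&\textbf{Surface}\\\hline
$A_1$&smooth, $A_n$ $(n\ge1)$\\\hline
$A_2$&smooth, $A_1$, $A_2$, $D_n$, $E_6$, $E_7$, $E_8$\\\hline
$A_3$&smooth, $A_1$, $A_n$ $(n\ge3)$, $D_n$, $E_6$\\\hline
\end{tabular}
\medskip
\caption{Singular points of reduced fibers on a normal component}\label{tab:normal}
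\end{table}

\begin{theorem}[Smooth points, non-normal components]\label{thm:nonnormal}
Let $X_G$ be non-normal, and let $p\in G$ be a smooth point of $C$. Then $X_p$ and the singularities of $X$ along it are as in a row of Table \ref{tab:nonnormal}. The reduced fibers in row \textup{(ii)} are the pinched banana, three smooth rational curves through an ordinary planar triple point, and the four-leaf clover.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|p{.36\textwidth}|p{.19\textwidth}|p{.25\textwidth}|}\hline
&\textbf{Fiber}&\textbf{Double curve}&\textbf{Isolated singularities}\\\hline
(i)&banana, $3$-cycle or $4$-cycle&normal crossings&$A_n$\\\hline
(ii)&two plane conics with one common point, each a smooth conic, a line pair or a double line&normal crossings&$A_1$, $A_3$, $D_n$, only on double lines\\\hline
(iii)&$\bP^1$ or dumbbell, of multiplicity $2$&two pinch points&$A_n$, only at the node of the dumbbell\\\hline
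\end{tabular}
\medskip
\caption{Fibers and singularities on a non-normal component}\label{tab:nonnormal}
\end{table}

\begin{theorem}[Nodes]\label{thm:nodes}
Over a node of $C$, the fiber of $X_G\to G$ is one of the following:
\begin{enumerate}
\item a reduced smooth genus one curve or a reduced banana;
\item a $\bP^1$ of multiplicity $2$, $3$, $4$ or $6$;
\item a smooth genus one curve of multiplicity $2$;
\item a banana with multiplicities $(1,2)$ or $(2,2)$;
\item a dumbbell with multiplicities $(2,2)$, or an irreducible rational curve with one node, of multiplicity $2$ or $4$.
\end{enumerate}
\end{theorem}

We first prove these statements for the special fiber $X_0\to C_0$ of Construction \ref{con:X}. In \S\ref{sub:stable} we show that it is the stable limit.

Smooth points $p\notin\cP$ need no work. There $\delta$ is either a unit, and the fibers near $p$ are smooth, or it is divisible by $t$, and $X_0$ is a family of bananas with normal crossings.

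\subsection{Fibers over the nodes}
Let $E$ be the closed fiber of $X_S$, which is transverse. Let $\sigma$ be the automorphism of $(E,R)$ induced by a generator of $\mu_n$. Near the node, $X_G$ is the quotient of $X_S\cap\{v=0\}$ by $\mu_n$, say, and $u^n$ is a coordinate on $G$. The reduced fiber is therefore $E/\langle\sigma\rangle$.

Along a component of $E$, the ramification index of the quotient map is the order of the subgroup of $\mu_n$ fixing that component pointwise. So the multiplicity of its image is the length of the $\sigma$-orbit of a general point on it.

Suppose that $E$ is smooth, so that $R$ is a coset of $E[2]$. If $\sigma$ is a translation, it has order $1$ or $2$ and the quotient has genus one. Otherwise it has a fixed point, its order is $2$, $3$, $4$ or $6$, and the quotient is $\bP^1$.

Suppose that $E$ is a banana. On both components choose a coordinate $y$ with the first node at $0$, the second at $\infty$, and $R=\{y=\pm1\}$. On each component, $\sigma$ is given by $y\mapsto\pm y$ if it fixes the nodes, and by $y\mapsto\pm1/y$ if it exchanges them. The quotients and their multiplicities are as follows.
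\begin{center}
\begin{tabular}{|l|l|l|}\hline
&nodes fixed&nodes exchanged\\\hline
components preserved&banana; $(1,1)$, $(1,2)$ or $(2,2)$&dumbbell; $(2,2)$\\\hline
components exchanged&$\bP^1$; $2$ or $4$&irreducible nodal; $2$ or $4$\\\hline
\end{tabular}
\end{center}
This gives the list of Theorem \ref{thm:nodes}.

\subsection{Fibers over smooth points: normal components}\label{sub:normal}
Let $p$ be of type (II). We set $t=0$, and let $B=\{q=0\}\subset\bP^1_{k[[z]]}$ be the branch curve.

We use the recognition of simple singularities \cite[\S I.2.4]{GLS07}. A reduced plane curve germ $q=0$ is smooth or of type $A$, $D$ or $E$, unless $q\in\mathfrak m^4$ or $q\in((\ell)+\mathfrak m^2)^3$ for some linear form $\ell$.

\begin{lemma}\label{lem:simple}
The curve $B$ is reduced and has only simple singularities. Their Milnor numbers are at most $d+1$.
\end{lemma}

\begin{proof}
The only possible multiple component of $B$ is $z=0$. Suppose that the first assertion fails at $x=z=0$. A substitution $x\mapsto x+\mathrm{const}\cdot z$ preserves $I$ and $J$, and after such a substitution $q$ lies in one of the ideals
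\[
(z^2),\qquad(z,x^2)^3,\qquad(x,z)^4,\qquad(x,z^2)^3 .
\]
Then $\ord a_i\ge2+r(2-i)$ for all $i$, with $r=0,\frac12,1,2$ respectively. In each monomial of $I$ and $J$ the indices $i$ have average $2$. So $\ord I\ge4$ and $\ord J\ge6$, contradicting \eqref{eq:minimal}.

Simple singularities are weighted homogeneous, so $q\in(q_x,q_z)$ locally. If $z\nmid q$, the Milnor number is thus at most $\dim k[[x,z]]/(q,q_x)\le\ord\disc q\le d$.

If $q=zq'$, then $\ord\disc q'\le d-6$, and $q'=0$ has at worst double points. By the same argument its Milnor numbers are at most $d-6$. Adding the branch $z=0$ raises a Milnor number by $2m-1$, where $m\le4$ is the local intersection number of $z=0$ with $q'=0$.
\end{proof}

The surface $w^2=q$ has du Val singularities, of the same types as those of $B$.

If $z\nmid q$, the fiber is reduced, and the five partitions of $4$ give the five curves of Theorem \ref{thm:normal}(1). An $A_{m-1}$-point of the fiber lies over a point where $B$ meets $z=0$ with multiplicity $m\le4$. From the normal forms, a smooth curve through the singular point meets
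\begin{itemize}
\item $A_2$ with multiplicity $2$ or $3$, and $A_n$, $n\ge3$, with multiplicity $2$ or $\ge4$;
\item $D_n$ and $E_6$ with multiplicity $\ge3$, and $E_7$ and $E_8$ with multiplicity $3$ or $\ge5$.
\end{itemize}
This gives Table \ref{tab:normal}.

If $z\mid q$, the fiber is the double line $w^2=0$, and $z=0$ is a branch of $B$. The simple singularities with a smooth branch are $A_{2m-1}$, $D_n$ and $E_7$. In the first case $m$ is the intersection number of the two branches, so $m\le4$. This gives Theorem \ref{thm:normal}(2).

\subsection{Fibers over smooth points: non-normal components}\label{sub:nonnormal}
Let $p$ be of type (III), and again set $t=0$. Since $\ord(a\det h)\le1$, a linear change of coordinates over $k[[z]]$ leads to one of three cases:
\[
\text{(i)}\ \ h=x_1x_2,\ a=1;\qquad
\text{(ii)}\ \ h=x_1x_2,\ a=z;\qquad
\text{(iii)}\ \ h=x_1^2-zx_2^2,\ a=1 .
\]
The curve $x_1=x_2=0$ on $X_0$ lies in the chart $x_0=1$. Along it the threefold $w^2=Q'$ is smooth, with coordinates $x_1,x_2,z$ in (i) and (iii), and $x_1,x_2,w$ in (ii). So the surface $h=0$ has normal crossings there in (i) and (ii), and two pinch points in (iii).

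To normalize, substitute $(x_1,x_2,z)=(y,0,s)$ and $(0,y,s)$ in (i) and (ii), and $(sy,y,s^2)$ in (iii). Each substitution gives a conic bundle over $k[[s]]$,
\[
Z=\{w^2=ax_0^2+2\beta x_0y+\gamma y^2\}.
\]
Put $n=\ord_s(a\gamma-\beta^2)$. For $h'=ac-b^2$, the resultant $\Res(h,h')$ is, up to sign, $h'(1,0)h'(0,1)$ or $h'(s,1)h'(-s,1)$. Hence $n\le d$.

If $a=1$, completing the square turns $Z$ into $w^2=x_0^2+s^ny^2$. Its closed fiber is a smooth conic if $n=0$. Otherwise it is a line pair whose vertex lies off $y=0$ and is an $A_{n-1}$-point of $Z$ (a smooth point if $n=1$). In (i), $X_p$ consists of two such conics glued at two points. In (iii), it is one such conic, with multiplicity $2$ because $z=s^2$.

If $a=s$ and $n=0$, the closed fiber of $Z$ is a smooth conic. If $a=s$ and $n\ge1$, then $s\mid\beta$, and completing the square gives
\[
w^2=sx_0^2+s^{n-1}y^2 .
\]
For $n=1$ this surface is smooth and the fiber is a line pair. For $n\ge2$ the fiber is a double line, carrying two $A_1$-points ($n=2$), an $A_3$-point ($n=3$) or a $D_n$-point ($n\ge4$).

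In (ii) the two conics meet only at $x_1=x_2=w=0$, where $X_p$ has the equations $x_1x_2=0$ and $w^2=2b+c$. If $X_p$ is reduced, this point is a tacnode, an ordinary planar triple point, or the vertex of a four-leaf clover, according as two, one or none of the conics are smooth. This completes Theorem \ref{thm:nonnormal}.

Theorem \ref{thm:structure} for $X_0$ follows as well. The orbifold charts are $[\{v=0\}/\mu_n]$, and the general fiber over $G$ is transverse. If it is smooth, then $X_G$ is locally a surface with du Val singularities or a finite quotient of one, so it is normal. The fibers over $\cP\cap C_0$ are singular because they are flat limits of singular curves.

\subsection{KSBA-stability}\label{sub:stable}
We use two standard facts about log canonical (lc) pairs.
\begin{itemize}
\item If $\pi\colon V'\to V$ is a finite cover of normal varieties and $K_{V'}+\Xi'=\pi^*(K_V+\Xi)$, then $(V,\Xi)$ is lc if and only if $(V',\Xi')$ is \cite[Proposition 5.20]{KM98}.
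\item Inversion of adjunction: a normal pair $(V,T+\Xi)$, with $T$ reduced and $\Xi$ effective without components in $T$, is lc near $T$ if and only if the normalization of $T$ with its different is lc \cite{Kaw07}.
\end{itemize}

\begin{lemma}\label{lem:lc}
The pair $(\cX,X_0+\epsilon_1\cR+\epsilon_2\cF)$ is lc.
\end{lemma}

\begin{proof}
By properness it suffices to work over a closed point $p\in C_0$.

Let $p\notin\cP$. Then $X_S\to S$ is a family of nodal curves, smooth over $t\ne0$, and $R$ is \'etale over $S$ and avoids the nodes. At a node of the closed fiber, $X_S$ has an equation $xy=t^i$ or $xy=u^iv^{i'}$. So $(X_S,\{t=0\}+R)$ is formally a toric variety with a reduced invariant divisor, and is lc. As $\mu_n$ acts freely in codimension one, the quotient pair is lc too.

Let $p\in\cP$. By inversion of adjunction we must show that $(Z,T+\epsilon_1R+\epsilon_2F)$ is lc, where $Z$ is a component of the normalization of $X_0$ over $k[[z]]$ and $T$ is the conductor. Here $R=\{w=0\}$ and $F=\{z^m=0\}$ with $m\le d$.

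The conductor is present only in type (III). It is the smooth curve $T=\{y=0,\ w^2=ax_0^2\}$, and $Z$ is smooth along it. On $T$, the functions $w/x_0$ and $z$ vanish to order at most $1$ and $2$. Since $\epsilon_1+2d\epsilon_2<1$, the pair is lc near $T$, again by inversion of adjunction.

It remains to work away from $T$. By \S\ref{sub:normal} and \S\ref{sub:nonnormal}, $Z$ is a double cover of $Y=\bP^1_{k[[s]]}$ ramified along $R$, where $z=s$ or $z=s^2$. The branch curve $B$ has simple singularities with Milnor numbers at most $d+1$. The lc threshold of such a singularity is the sum of its weights \cite[\S8]{Kol97}. For $A_n,D_n,E_6,E_7,E_8$ it exceeds $\frac12$ by
\[
\tfrac1{n+1},\quad\tfrac1{2n-2},\quad\tfrac1{12},\quad\tfrac1{18},\quad\tfrac1{30}.
\]
So $(Y,(\frac12+\frac1\nu)B)$ is lc for $\nu=4(d+1)$. The pair $(Y,\{s=0\})$ is lc as well. Averaging the two with weights $\frac{\nu+1}{\nu+2}$ and $\frac1{\nu+2}$ shows that
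\[
\Bigl(Y,\ \tfrac12\bigl(1+\tfrac1\nu\bigr)B+\tfrac1{\nu+2}\{s=0\}\Bigr)
\]
is lc. Hence so is $(Z,\frac1\nu R+\frac1{\nu+2}\{s=0\})$. This suffices, since \eqref{eq:eps} gives $\epsilon_1\le\frac1\nu$ and $2d\epsilon_2\le\frac1{\nu+2}$.
\end{proof}

\begin{lemma}\label{lem:ample}
The divisor $\Theta=K_{\cX}+\epsilon_1\cR+\epsilon_2\cF$ is ample.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\Theta\sim_\bQ f^*D+\epsilon_1\cR$. The degree of $D$ on a component of $C_0$ is a positive number $\frac m{12}+m'\epsilon_2$, with $m,m'$ integers and $0\le m'\le d$. As $d\epsilon_2<\frac1{12}$, we have $m\ge0$, so this degree is at least $\epsilon_2$.

Since $\cR$ is effective and $f$-ample, $\Theta$ is positive on every irreducible curve $\Gamma\subset X_0$, except possibly when $\Gamma$ lies in $\cR$ and dominates a component of $C_0$. At the generic point of such a $\Gamma$, the surface $X_0$ is smooth and $\cR|_{X_0}$ is reduced. Differents are effective \cite[\S4.1]{Kol13}, so adjunction to the normalization of $X_0$, and then to that of $\Gamma$, gives $(K_{\cX}+\cR)\cdot\Gamma\ge-2$. From
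\[
\Theta\sim_\bQ\epsilon_1(K_{\cX}+\cR)+(1-\epsilon_1)f^*D+\epsilon_1\epsilon_2\cF
\]
and \eqref{eq:eps} we get $\Theta\cdot\Gamma\ge-2\epsilon_1+(1-\epsilon_1)\epsilon_2>0$.

On each component of $X_0$, the class $f^*D+\epsilon_1\cR$ is represented by a nonzero effective divisor. So $\Theta^2>0$ on it, and the Nakai--Moishezon criterion applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:structure}--\ref{thm:nodes}]
By Lemmas \ref{lem:lc} and \ref{lem:ample}, $(\cX,\epsilon_1\cR+\epsilon_2\cF)\to\Spec A$ is a KSBA-stable family extending $(X_\eta,\epsilon_1R+\epsilon_2F)$. A stable family over a DVR is determined by its generic fiber \cite[Chapter 2]{Kol23}. Hence the given point of $\Mbar$ is its special fiber, for which all the statements have been proved.
\end{proof}

\section{Examples on the boundary}\label{sec:examples}

We realize the entries that were added to the lists of \cite{IZ25}. Each family below is given by equations as in Proposition \ref{prop:local}, so it agrees with Construction \ref{con:X}. Its special fiber is therefore the stable limit once (B1)--(B3) hold. For general $j_0$, condition (B2) is equivalent to \eqref{eq:minimal}.

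In each case the generic fiber is smooth by Bertini's theorem. It satisfies (a) because the quartics with fewer than three distinct roots have codimension two.

\begin{example}
Let $n\ge3$, and write $n+1=2r+e$ with $e\in\{0,1\}$. Over $\cC=\bP^1_A$ consider
\[
w^2=(x^2-z)^2+x^ez^r+z^{r+1}q_1+tq_2,
\]
with $q_1$ and $q_2$ general of bidegrees $(4,r-1)$ and $(4,2r)$ in $(x,z)$. On $C_0$, the only common zero of $I$ and $J$ is $z=0$, where $\ord I=2$. Also $d=12r\ge24$, so (B1)--(B3) hold. The limit has the fiber $w^2=x^4$. The substitution $z\mapsto z+x^2$ shows that its tacnode is an $A_n$-point of the surface. For $n=3,4$ this is a family of K3 surfaces.
\end{example}

\begin{example}
Over $\bP^1_A$ take $Q=x_1x_2+tx_0^2$ and $Q'=Q_0'+tQ_1'$, with coefficients of degree $2r\ge4$ in $z$. Prescribe the value of $Q_0'$ at $z=0$, with $a(0)=0$, and choose everything else generally. Then $a$ has simple zeros, so $\ord I\le2$ everywhere and (B1)--(B3) hold. This produces all six fibers of row (ii) of Table \ref{tab:nonnormal}, already for K3 surfaces ($r=2$). For large $r$ we may prescribe a higher jet of $Q'_0$, and obtain all the singularities of that row.
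\end{example}

\begin{example}
Let $\cC=\{\xi_1\xi_2=t^n\xi_0^2\}\subset\bP^2_A$, viewed as an orbifold with the chart $[S/\mu_n]$ at the node. The component $u=0$ of $C_0$ defines a line bundle $N$ with a section $u$, of weight $1$ at the node. Let $L$ and $M$ be line bundles of weights $l$ and $m$ at the node, where
\[
(n,l,m)=(2,0,0),\quad(2,1,0)\quad\text{or}\quad(4,2,1).
\]
Take $L$ sufficiently ample, and $M$ sufficiently ample in terms of $L$. Let $x_0,x_1,x_2,w$ take values in $L^2N^{-1},L,\cO,M$. Put
\[
Q=x_1^2-\rho x_2^2+ux_0x_2,
\]
with $\rho\in H^0(L^2)$ general, and let $Q'$ be a general quadratic form with values in $M^2$.

The conic $Q$ is singular exactly along $u=0$. At the node, $\rho\ne0$ and $Q'$ is a general form of weight $2m$. Such forms include $x_0^2+x_2^2$ for $n=2$ and $x_0^2+x_1x_2$ for $n=4$. So the fiber $E$ over the node is a transverse banana, which gives (B1). The common zeros of $I$ and $J$ on $C_0$ are the zeros of $a\rho$ on $u=0$. These are simple, which gives (B2). Finally $\cL=ML^{-1}N$ is as ample as we like, which gives (B3).

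On $E$, the functions $x_0/x_2$, $w/x_0$ and $x_1/x_2$ have weights $-1$, $n/2$ and $l$. So $\sigma$ has order $n$ and exchanges the nodes, and it exchanges the components exactly when $l\ne0$. The three choices thus give the three fibers of Theorem \ref{thm:nodes}(5).

At a zero of $\rho$ on $u=0$ we are in row (iii) of Table \ref{tab:nonnormal}, with a $\bP^1$ of multiplicity $2$ as fiber. Prescribing a jet of $Q'$ at such a point gives the rest of that row.
\end{example}

\end{document}
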